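\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\claim}[2]{\begin{equation}\mbox{\parbox{0.9\linewidth}{\em #2}}\label{#1}\end{equation}}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}
\title{A shorter proof that planar graphs with distant triangles are $3$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kr\'al' and Thomas answered a question of Havel by proving that a planar graph is $3$-colorable whenever its triangles are far enough from one another. Their argument builds on three earlier papers. We give a much shorter proof, which uses only the theorems of Gr\"otzsch and Aksionov and the Kostochka--Yancey bound for $4$-critical graphs with its case of equality.
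\end{abstract}

\section{Introduction}

We study colorings of planar graphs in which triangles are allowed but kept apart. Graphs are finite and simple unless stated otherwise, and a \emph{coloring} is always a proper $3$-coloring. The starting point is the theorem of Gr\"otzsch~\cite{Gro}.

\begin{theorem}\label{grotzsch}
A planar graph with no triangle is $3$-colorable.
\end{theorem}

Up to three triangles can be allowed~\cite{Aks,Gru}, but not four. Havel~\cite{Hav} found a non-$3$-colorable planar graph with pairwise disjoint triangles, and asked whether a large distance between the triangles forces $3$-colorability. Aksionov and Mel'nikov~\cite{AM} showed that distance three is not enough. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{V} gave a positive answer, and our aim is a simpler proof of their theorem.

\begin{theorem}\label{havel}
For some constant $d$, every planar graph whose triangles are pairwise at distance at least $d$ is $3$-colorable.
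\end{theorem}

The original proof has two parts. The first bounds the total length of the $(\ge\!5)$-faces of a critical graph; this is the main result of~\cite{IV}, and it rests on~\cite{II,III}. The second, in~\cite{V}, finds a long cylindrical quadrangulation and colors it by means of winding numbers and nowhere-zero flows.

We replace the second part by one contraction argument and one count, in Sections~\ref{sec-cyl} and~\ref{sec-main}. A reader willing to quote~\cite{IV} needs only these two sections and Lemma~\ref{aksionov}. In Sections~\ref{sec-dens} and~\ref{sec-faces} we also prove the required face bound, so no result of~\cite{II,III,IV,V} is used. We do not try to make $d$ small, and we do not treat the further results of~\cite{V} on prescribed colorings of distant subgraphs.

\subsubsection*{Proof outline}

As in~\cite{V}, we allow a precolored face of length four or five. In a minimal counterexample with $t$ triangles, only $O(t)$ vertices lie on faces of length other than four. Hence near some triangle there is a quadrangulated cylinder of width seven, whose circumference may be arbitrary. We walk around it and identify the neighbors of every second vertex, an operation also used in~\cite[Section~4]{V}. Each step shortens the cycles around the cylinder by at most two. So a separating cycle of length four or five appears before any new triangle does, and we color its two sides by induction.

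For the face bound we follow the plan of~\cite{IV}: assign weights to faces, collapse a $4$-face, and apply induction inside each face of a critical subgraph. The simplification is that all our constraints are invariant under permuting the colors. This keeps critical subgraphs connected and disposes of the main obstacle to collapsing.

When no $4$-face can be collapsed, we use Euler's formula and a density bound for abstract $4$-critical graphs. That bound is proved by the potential method of Kostochka and Yancey~\cite{KY}. Counting disjoint short cycles, the language of extensions, Lemma~\ref{ore}(a), and the reduction at a path of vertices of degree three come from Liu and Postle~\cite{LP}. Perturbing the potential by small terms is an idea of Postle~\cite{Pos}. To our recollection Postle also announced a bound like Theorem~\ref{density} for girth five, and we do not claim that statement as new.

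\section{Previous results}

The first result we need is due to Aksionov~\cite{Aks}.

\begin{lemma}\label{aksionov}
Suppose that a plane graph $G$ has at most one triangle. Then $G$ is $3$-colorable, and every coloring of a facial cycle $C$ of length at most five extends to $G$, provided that $C$ shares no edge with a triangle when $|C|=5$.
\end{lemma}

A graph is \emph{$4$-critical} if it has no coloring but all its proper subgraphs do. Such a graph has minimum degree at least three, and no clique separates it. Write $n(G)$ and $e(G)$ for the numbers of vertices and edges, and put
$$\rho(G)=5n(G)-3e(G),\qquad D(G)=2-\rho(G).$$
When applied to a vertex set, graph parameters refer to the induced subgraph.

To \emph{compose} graphs $W_1$ and $W_2$, delete an edge $st$ of $W_1$, split a vertex of $W_2$ into two non-isolated vertices, and identify these with $s$ and $t$. The \emph{Ore graphs} are those built from copies of $K_4$ by compositions. The second result is due to Kostochka and Yancey~\cite{KY,KYB}.

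\begin{theorem}\label{ky}
Every $4$-critical graph $G$ has $D(G)\ge0$. The $4$-critical graphs with $D(G)=0$ are exactly the Ore graphs.
\end{theorem}

\section{Density of $4$-critical graphs with few short cycles}\label{sec-dens}

A cycle is \emph{short} if its length is at most four. A \emph{diamond} is $K_4$ minus an edge; its vertices of degree three are its \emph{middles}, and the other two are its \emph{tips}. Let $\mu(G)$ be the largest weight of a family of vertex-disjoint short cycles and diamonds in $G$, where a cycle weighs $2$ and a diamond weighs $3$. Deleting a vertex lowers $\mu$ by at most $3$, and deleting an edge lowers it by at most $2$. Since two of the three edges at a middle stay together in any split, we have the following.
\claim{split}{If an edge of a diamond is deleted, a short cycle survives. If a vertex is split in two, a short cycle survives that uses at most one of the two new vertices.}

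Let $G$ be $4$-critical, let $\emptyset\ne R\subsetneq V(G)$, and take a coloring of $G[R]$. Replace $R$ by a triangle, identifying each color class with one of its vertices. The resulting graph has no coloring, so it contains a $4$-critical graph $W$. Let $X\neq\emptyset$ be the set of vertices of the triangle in $W$, and let $U=V(W)\setminus X$. We call $(W,X,U)$ an \emph{extension} of $R$.

Computed in $W$, the value $\rho(X)$ is $5$ if $X$ is a vertex, $6$ if it is a triangle, and at least $7$ otherwise. We have
\begin{equation}\label{ext}
\rho(R\cup U)\le\rho(R)+\rho(W)-\rho(X)\le\rho(R)-3.
\end{equation}
The extension is \emph{total} if $R\cup U=V(G)$ and the edges incident with $U$ in $W$ and in $G$ correspond one-to-one. In that case the first inequality is an equality. An unused edge contributes a further $-3$. So by iterating, $\rho(R)\ge\rho(G)+3$, and $\rho(R)\ge\rho(G)+6$ if some extension is not total.

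Call $R$ \emph{collapsible} if $|R|\ge2$ and all its extensions are total with $|X|=1$. Then at least two vertices of $R$ have neighbors outside $R$, and any two such vertices $u,v$ get the same color in every coloring of $G[R]$. Thus $G[R]+uv$ has a $4$-critical subgraph, which contains the edge $uv$.

\begin{lemma}\label{ore}
Let $W$ be an Ore graph and $X$ a clique of $W$ with $1\le|X|\le3$.
\begin{itemize}
\item[(a)] If $W\ne K_4$ or $|X|=1$, then $W-X$ contains a triangle.
\item[(b)] $n(W)\le2^{\mu(W)}$.
\item[(c)] Suppose that $y\notin X$ lies on every short cycle of $W-X$ and is not a middle of a diamond in $W-X$. Then either $W=K_4$, or $n(W)=7$ and $|X|\ge2$. In the latter case, if $|X|=3$, then some vertex of $W-X-y$ has two neighbors in $X$.
\item[(d)] Let $\emptyset\ne B\subsetneq V(W)$ and $\rho(B)\le6$. Then there is an Ore graph $W'$ with a clique $X'$ of size one or three such that $W'-X'=W-B$, and each vertex of this graph has as many neighbors in $X'$ as in $B$.
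\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $n(W)$. All parts are clear for $K_4$, so let $W$ be composed of Ore graphs $W_1$ and $W_2$. As $s$ and $t$ are non-adjacent in $W$, there are $i\in\{1,2\}$ and $x\in V(W_i)$ such that $W_i-x$ is a subgraph of $W-X$. This gives (a).

If one of $W_1,W_2$ is $K_4$, then $W$ arises from the other by \emph{inserting a diamond}: a vertex is split in two, and these become the tips of a diamond with two new middles. In particular, the only Ore graph on seven vertices consists of two diamonds sharing a tip, with the other two tips adjacent. It has $\mu=5$ and maximum degree four.

For (b) it suffices to show that $\mu(W)>\max(\mu(W_1),\mu(W_2))$. Inserting a diamond increases $\mu$. Indeed, if the split vertex lies in a diamond of an optimal family, we replace that diamond by the short cycle from (\ref{split}) and a disjoint new triangle. Otherwise we add the new diamond and discard at most one cycle.

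Now suppose that neither $W_1$ nor $W_2$ is $K_4$. Each of them keeps $\mu\ge3$ after losing a vertex and $\mu\ge4$ after losing an edge. This holds by inspection on seven vertices, and larger Ore graphs have $\mu\ge6$ by induction. As $W$ contains disjoint copies of $W_1-st$ and of $W_2$ minus a vertex, we get $\mu(W)\ge\mu(W_1)-2+3$ and $\mu(W)\ge4+\mu(W_2)-3$.

In (c), the vertex $y$ lies in $W_i-x$ by (a), and induction applied to $W_i$ and $\{x\}$ gives $W_i=K_4$. Thus $W_i-x$ is a triangle of an inserted diamond. The remaining tip is in $X$, since otherwise $y$ would lie on both triangles of the diamond and be a middle. Undoing the insertion gives an Ore graph in which $X$ is a clique meeting all short cycles. By (a), this graph is $K_4$ and $|X|\ge2$. If $|X|=3$, its fourth vertex is the one required.

In (d), every extension $(W',X',U)$ of $B$ is total, and $\rho(B)=D(W')+\rho(X')$. So some extension is as required, unless $\rho(B)=6$ and $B$ is collapsible. In that case $B$ contains a set $B_1$ with $|B_1|\ge4$ and $\rho(B_1)\le5$. An extension of $B_1$ contracts it to a single vertex of a smaller Ore graph. This preserves $\rho(B)$, and we apply induction.
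\end{proof}

Let $\delta=1/200$ and $N=2^{100}$, and let $0<\varepsilon\le\delta/N$ be a constant to be chosen later. For any graph $G$, put
$$\Phi(G)=D(G)+\delta\mu(G)-\varepsilon n(G).$$
An Ore graph with $\mu<100$ is \emph{exceptional}. By Lemma~\ref{ore}(b), it has at most $N$ vertices and satisfies $\Phi\ge0$. We will show that all other $4$-critical graphs have $\Phi\ge50\delta$.

\begin{lemma}\label{reduce}
Let $G$ be $4$-critical with $\Phi(G)<80\delta$, and suppose that $\Phi\ge50\delta$ for all non-exceptional $4$-critical graphs with fewer vertices. Let $v$ be a vertex of degree three with neighbors $a,b,c$, where $c$ has degree three and $ab\notin E(G)$. Obtain $G^*$ from $G-v-c$ by identifying $a$ and $b$ into a vertex $z$. Then one of the following holds:
\begin{itemize}
\item[(i)] $G^*$ is $4$-critical and $\Phi(G^*)\le\Phi(G)+4\delta$;
\item[(ii)] $G^*$ has an exceptional subgraph containing $z$;
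\item[(iii)] for some $u$, the graph $G-c+uv$ has an exceptional subgraph containing the new edge $uv$;
\item[(iv)] some set has a total extension $(W,X,U)$ such that $W$ is exceptional, $X$ is a clique, $c\in U$, and $G[U]$ contains a triangle.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that (ii)--(iv) fail. If $|R|\ge4$, then an extension $(W,X,U)$ of $R$ has $n(W)<n(G)$, and so $\Phi(W)\ge0$. By (\ref{ext}) and $\mu(R\cup U)\ge\mu(R)+\mu(W)-9$,
\begin{equation}\label{phi}
\Phi(R\cup U)\ge\Phi(R)+\Phi(W)+\rho(X)-2-9\delta.
\end{equation}
As before, $\Phi(G)\ge\Phi(R)+6-18\delta$ if the extension is not total.

A coloring of $G^*$ would extend to $c$ and then to $v$. Hence $G^*$ has a $4$-critical subgraph $H$, and $z\in V(H)$. Let $R=(V(H)\setminus\{z\})\cup\{a,b,v\}$. Then $G[R]$ has two more vertices and at least two more edges than $H$, so
$$\Phi(R)\ge\Phi(H)-4-4\delta\ge-4+46\delta.$$
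Since $\Phi(G)<1$, every extension of $R$ is total and has $\rho(X)\le6$.

Suppose that $X$ is a triangle in some extension. Then (\ref{phi}) gives $\Phi(G)\ge37\delta+\Phi(W)$, so $W$ is exceptional. As (iv) fails, Lemma~\ref{ore}(a) gives $W=K_4$ and $U=\{c\}$. Thus $H$ spans $G^*$. An edge of $G^*$ missing from $H$ would improve the bound on $\Phi(R)$ by $3$, which is impossible, so $H=G^*$. Since $G$ has three more vertices and at least five more edges than $G^*$, and $\mu(G)\ge\mu(G^*)-3$, (i) holds.

Otherwise $R$ is collapsible. As $v$ has the neighbor $c\notin R$, some graph $G[R]+uv$ has a $4$-critical subgraph $H_1$ containing $uv$. Its vertex set $R_1$ satisfies $\Phi(R_1)\ge\Phi(H_1)-3-2\delta\ge-3+48\delta$. Hence an extension of $R_1$ is total with $|X|=1$, and (\ref{phi}) gives $\Phi(G)\ge39\delta+\Phi(W)$. So $W$ is exceptional, and Lemma~\ref{ore}(a) yields (iv), a contradiction.
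\end{proof}

The \emph{apex} of the exceptional subgraph is $z$ in case (ii) and $v$ in case (iii). Deleting the apex leaves a subgraph of $G$. We are ready for the main result of this section.

\begin{theorem}\label{density}
Every $4$-critical graph $G$ satisfies $n(G)=O(D(G)+\mu(G))$.
\end{theorem}
\begin{proof}
It suffices to prove $\Phi\ge50\delta$ for non-exceptional $4$-critical graphs. Let $G$ be a counterexample with fewest vertices, and write $D=D(G)$ and $\mu=\mu(G)$. We show that $n(G)\le\kappa(D+\mu)$ for a constant $\kappa\ge N$ that does not depend on $\varepsilon$. With $\varepsilon=\delta/(2\kappa)$ this gives $\Phi(G)\ge(D+\delta\mu)/2\ge50\delta$, because $D\ge1$ or $\mu\ge100$. That is a contradiction.

The vertex set $M$ of a family attaining $\mu$ meets all short cycles, and $|M|\le2\mu$. Let $Y_0$ consist of $M$ and all vertices joined to $M$ by a path with at most $N$ vertices, each of degree at most $N$. Then $|Y_0|=O(\mu)$. Starting from $Y_0$, keep adding sets of at most $N+2$ vertices as long as this decreases $\rho$, and let $Y$ be the final set. Since $\rho\ge-D$ on all subsets of $V(G)$, both $|Y|$ and $\rho(Y)-\rho(G)$ are $O(D+\mu)$.

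The graph $G-Y$ has no short cycle, and none of its vertices has two neighbors in $Y$. Call a vertex of $G-Y$ \emph{rich} if it has a neighbor in $Y$, \emph{special} if it is rich and has a rich neighbor, and \emph{poor} if it has degree three and is not rich.

\claim{poor}{If $v$ and $c$ are adjacent poor vertices and $v$ has no special neighbor, then (i) of Lemma~\ref{reduce} holds.}
\begin{subproof}
In case (iv), $G[U]=W-X$ is connected and meets $M$. It has at most $N$ vertices, each of degree at most $N$ in $G$. Hence $c\in Y_0$, which is false.

In case (ii) or (iii), let $W$ be the exceptional subgraph, $y$ its apex, and $B=V(W)\cap Y$. By Lemma~\ref{ore}(a), $B\ne\emptyset$. Add to $Y$ the vertices of $W-B$, with $z$ replaced by $a,b,v$ in case (ii). This increases $\rho(Y)$ by at most $2-\rho(W[B])+4$. By the choice of $Y$, it follows that $\rho(W[B])\le6$.

Take $W'$ and $X'$ from Lemma~\ref{ore}(d). Since $G-Y$ has no short cycle, (\ref{split}) shows that Lemma~\ref{ore}(c) applies to $W'$, $X'$ and $y$. In $W$, the apex has at most two neighbors in $B$, and every other vertex outside $B$ has at most one. Therefore $W'=K_4$ and $|X'|=1$. So $W-B$ is a triangle $ypq$, each of whose vertices has a neighbor in $B$.

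In case (iii) this forces $u\in B$ and $\{p,q\}=\{a,b\}$, although $ab\notin E(G)$. In case (ii), one of $a,b$ is rich. Since $G-Y$ has no triangle, each of $a,b$ is adjacent to one of the rich vertices $p,q$. Hence $v$ has a special neighbor, a contradiction.
\end{subproof}

If $vcc'$ is a path of poor vertices, then $c'$ has degree two in $G^*$. So (\ref{poor}) shows that \emph{each end of a path of three poor vertices has a special neighbor}.

Give each vertex of $G-Y$ of degree $k$ in $G$ the charge $6k-20$, plus $6$ if it is rich. The total charge is $4(\rho(Y)-\rho(G))=O(D+\mu)$. Every non-poor vertex of $G-Y$ sends $1$ to each poor neighbor, or $3$ if the sender is special. A poor vertex with a special neighbor and another non-poor neighbor sends $1$ to its poor neighbor, if it has one. The final charges are as follows.
\begin{itemize}
\item A special vertex keeps at least $3k-8$, any other rich vertex at least $5k-13$, and any other non-poor vertex at least $5k-20\ge0$.
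\item A poor vertex with a special neighbor keeps at least $1$.
\item Let $v$ be poor, with no special neighbor and at least two poor neighbors. Each poor neighbor of $v$ has a special neighbor, and has no poor neighbor other than $v$. So $v$ receives $1$ along each edge and keeps $1$.
\item Every other poor vertex receives at least $2$ and sends nothing.
\end{itemize}
Call a vertex of $G-Y$ \emph{plain} if its final charge is zero. A plain vertex is not rich. It either has degree four and four poor neighbors, or is poor with exactly one poor neighbor. Every other vertex of $G-Y$ ends with charge at least a quarter of its degree. The following claim therefore gives $n(G)=O(D+\mu)$ and completes the proof.

\claim{plain}{Every plain vertex is within distance $2N$ of a vertex of positive final charge, along a path whose other vertices are plain.}
\begin{subproof}
Otherwise $G$ has a ball of radius $2N$ consisting of plain vertices. It contains no short cycle, and its vertices of degree four are pairwise non-adjacent. Take adjacent poor vertices $v,c$ within distance two of its center. By (\ref{poor}), $G^*$ is $4$-critical and $\Phi(G^*)<54\delta$. The vertex $z$ has degree six in $G^*$.

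Choose a path $cpc_2v_2$ in $G$ with $p$ of degree four and $c_2,v_2$ poor. The vertices $p,c_2,v_2$ have degree three in $G^*$, and the other two neighbors $a_2,b_2$ of $v_2$ are non-adjacent. Apply Lemma~\ref{reduce} to $G^*$, $v_2$ and $c_2$. Case (i) fails, since $p$ would have degree two.

The exceptional subgraph in (ii) or (iii), less the new edge, is connected and has at most $N$ vertices. The same holds for $G^*[U]$ in (iv). So all their vertices come from the ball, and (\ref{split}) lets us use Lemma~\ref{ore}(c) as follows.

In case (iv), $z$ lies on the triangle in $G^*[U]$. Lemma~\ref{ore}(c) with $y=z$ gives $n(W)\le7$, although $z$ has degree six in $W$.

In case (ii) or (iii), let $W$ be the exceptional subgraph and $y$ its apex. Then $W-y$ contains a triangle, and hence contains $z$. Lemma~\ref{ore}(c) with $X=\{z\}$ gives $W=K_4$. Thus $z$ is adjacent to $y$ in case (ii), and $a_2$ is adjacent to $b_2$ in case (iii). Either way, two vertices of degree four in the ball are adjacent, a contradiction.
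\end{subproof}
\end{proof}

\begin{corollary}\label{rooted}
There is a constant $\lambda\ge1$ with the following property. Let $Z$ be a proper subgraph of a connected planar graph $G$ such that $G-V(Z)$ has no short cycle. Suppose that for each edge $e\notin E(Z)$, some coloring of $Z$ extends to $G-e$ but not to $G$. Then $\gamma=\rho(Z)-\rho(G)$ satisfies $\gamma\ge3$ and $e(G)-e(Z)\le\lambda\gamma$.
\end{corollary}
\begin{proof}
The hypotheses persist when $Z$ is enlarged. So it suffices to enlarge $Z$ in such a way that $\rho(Z)$ drops by some $g\ge3$ and $O(g)$ edges are added.

If $Z$ is not induced, add one edge. Otherwise take a coloring of $Z$ that does not extend, and form $(W,X,U)$ as in the definition of an extension. Here $X\ne\emptyset$ by Theorem~\ref{grotzsch}. Add $U$ and one edge of $G$ for each edge of $W$ incident with $U$. Then $g=\rho(X)-\rho(W)\ge D(W)+3$. Since $X$ meets all short cycles of $W$, we have $\mu(W)\le9$. Theorem~\ref{density} now gives $3e(W)=5n(W)+D(W)-2=O(g)$.
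\end{proof}

\section{Faces of critical plane graphs}\label{sec-faces}

A \emph{constrained graph} is a connected plane graph $G$ with some faces designated as \emph{holes}. Each hole has a set of \emph{admissible} colorings of its boundary, and this set is closed under permuting the colors. A subgraph inherits the holes whose boundaries it contains, and its coloring is \emph{valid} if it is admissible on all of them.

We call $G$ \emph{critical} if it has no valid coloring but every proper subgraph has one. We call it \emph{tame} if every triangle bounds a hole and every $4$-cycle bounds a face. By Theorem~\ref{grotzsch}, a tame critical graph has at least one hole.

\begin{lemma}\label{basic}
Let $G$ be a critical constrained graph in which every triangle bounds a hole.
\begin{itemize}
\item[(a)] Every face that is not a hole is bounded by a cycle.
\item[(b)] If one side of a cycle of length four or five contains no hole, then that side is a face.
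\item[(c)] Let $J$ be a connected subgraph with exactly one face $g$ that is not a face of $G$. Then $g$ can be made a hole so that $J$ is critical. If $G$ is tame, so is $J$.
\end{itemize}
\end{lemma}
\begin{proof}
If (a) fails, a closed curve through the face meets $G$ in a single vertex and splits $G$ into two proper subgraphs. Their valid colorings can be combined after permuting colors, a contradiction.

In (b), the closure of that side contains no triangle. So its interior is irrelevant by Lemma~\ref{aksionov}, and criticality shows that nothing is drawn there.

For (c), let $G_g$ be the part of $G$ in the closure of $g$. Declare a coloring of the boundary of $g$ admissible if it extends to a valid coloring of $G_g$. Then $J$ has no valid coloring. A proper subgraph $J'$ of $J$ gets one from $J'\cup G_g$ if it contains the boundary of $g$, and from the criticality of $G$ directly otherwise. Tameness is clearly inherited.
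\end{proof}

Let $\alpha=1/(4\lambda)$. Put $w(k)=0$ for $k\le4$, $w(5)=\alpha$, and $w(k)=k-5$ for $k\ge6$. Let $w(G)$ be the sum of $w(|f|)$ over the faces $f$ that are not holes, and let $\sigma(G)$ be the sum of $w(|f|-2)$ over the holes. Finally, put $\theta(1)=0$ and $\theta(h)=20(3h-5)$ for $h\ge2$. Then $\theta(i)+\theta(j)\le\theta(i+j-1)$ and $\theta(h)\ge20(h-1)$.

\begin{theorem}\label{faces}
Let $G$ be a tame critical constrained graph with $h$ holes, other than a cycle with exactly one hole. Then $w(G)\le\sigma(G)+\theta(h)$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with fewest edges. In particular, $w(G)>0$.

\claim{four}{Every $4$-face that is not a hole shares an edge with a hole of length at most four.}
\begin{subproof}
Suppose that $f=u_1u_2u_3u_4$ does not. Then no edge of $f$ is in a triangle. Opposite vertices of $f$ have no third common neighbor, since tameness would give $G=K_{2,3}$ and $w(G)=0$.

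Call the diagonal $u_1u_3$ \emph{blocked} if $G-u_2-u_4$ contains a path from $u_1$ to $u_3$ that either has length three, or has length four and forms with the diagonal a closed curve with holes on both sides. Define this for $u_2u_4$ symmetrically.

\emph{Case 1: some diagonal, say $u_1u_3$, is not blocked.} Obtain $G'$ by identifying $u_1$ and $u_3$ across $f$ into a vertex $z$ and merging parallel edges. The faces of $G'$ correspond to the faces of $G$ other than $f$ and have the same lengths. With the inherited constraints, $G'$ has no valid coloring. Let $H$ be a minimal subgraph of $G'$ with no valid coloring. It is connected and critical.

No triangle was created, and every new $4$-cycle has a side with no hole. So $H$ is tame by Lemma~\ref{basic}(b). It is not a cycle with one hole, because that hole would give a proper subgraph of $G$ with no valid coloring. Hence $w(H)\le\sigma(H)+\theta(h')$, where $h'$ is the number of holes of $H$.

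Let $g$ be a face of $H$ that is not a hole. It is bounded by a cycle, by Lemma~\ref{basic}(a). At most one of the edges $zu_2,zu_4$ is drawn inside $g$. Otherwise all edges of $H$ at $z$ (if any) would come from one of $u_1,u_3$, and $H$ would be a copy of a proper subgraph of $G$.

Let $J_g\subseteq G$ be the union of the boundaries of the faces of $G$ that correspond to faces inside $g$. Thus $J_g$ is the part of $G'$ in the closure of $g$, slit open along $zu_2$ or $zu_4$ if that edge is inside $g$. It misses an edge of $f$, and its one new face has length at most $|g|+2$.

Suppose that $g$ contains $h_g$ holes, contributing $\sigma_g$ to $\sigma(G)$. We claim that the other faces of $G$ inside $g$ have total weight at most
$$w(|g|)+\sigma_g+\theta(h_g+1).$$
This follows from Lemma~\ref{basic}(c) and the minimality of $G$, unless $J_g$ is a cycle and $h_g=0$. In that case there was no slit, since otherwise $u_2$ or $u_4$ would have degree two and lie on no hole, contrary to criticality. So $g$ is a face of $G$ and the claim holds again. Summing over $g$, we obtain the contradiction
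$$w(G)\le w(H)+\sum_g\bigl(\sigma_g+\theta(h_g+1)\bigr)\le\sigma(G)+\theta(h).$$

\emph{Case 2: both diagonals are blocked.} By planarity, the two blocking paths meet in a vertex $z$ not on $f$. Let $p_i$ be the length of the subpath from $u_i$ to $z$.

Suppose that $p_2=1$. Then $p_1=p_3=2$, as no edge of $f$ is in a triangle. The edge $u_2z$ and the first path form two $4$-cycles, through $u_1u_2$ and $u_2u_3$. These bound faces that are not holes, by the choice of $f$. So the first path does not block $u_1u_3$, a contradiction.

By symmetry $p_i=2$ for all $i$, and the paths meet only in $z$. They cut the complement of $f$ into four disks $\Delta_1,\ldots,\Delta_4$, where $\Delta_i$ is bounded by a $5$-cycle through $z$ and $u_iu_{i+1}$. By Lemma~\ref{basic}(b), a disk with no hole is a face. Since both paths block, either at least three disks contain holes, or exactly two opposite ones do.

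In the first case, apply Lemma~\ref{basic}(c) and minimality to each disk that contains holes. The new hole has length five and contributes nothing to $\sigma$. Hence $w(G)\le\sigma(G)+20(3h-6)+\alpha<\sigma(G)+\theta(h)$, a contradiction.

In the second case, say $\Delta_2$ and $\Delta_4$ are faces. Then $G$ consists of subgraphs $L\ni u_1,u_2$ and $R\ni u_3,u_4$ sharing only $z$, and of the edges $u_1u_4$ and $u_2u_3$, which lie on no hole. Take valid colorings of $L$ and $R$ in which $z$ has color $1$.

We claim that one of these two edges has both ends colored $1$. Otherwise, combine the two colorings, once as they are and once with colors $2$ and $3$ exchanged on $R$. Each edge is monochromatic in at most one attempt. Both attempts fail, so each edge spoils a different one, and all of $u_1,\ldots,u_4$ have colors in $\{2,3\}$. But then the two edges are monochromatic in the same attempt. This proves the claim.

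Consequently, a valid coloring of $G-u_2u_3$ with $z$ colored $1$ gives color $1$ to $u_2$, and so not to $u_1$. Likewise, a valid coloring of $G-u_1u_4$ with $z$ colored $1$ does not give color $1$ to $u_3$. The first restricted to $L$ and the second restricted to $R$ contradict the claim.
\end{subproof}

Let $q$ be the number of $4$-faces that are not holes. By (\ref{four}), $q\le4h$. If $h=1$, then the hole has length at least five, since otherwise Lemma~\ref{aksionov} and criticality would make $G$ a cycle. So $q\le8(h-1)$ in all cases.

Let $Z$ be the union of the boundaries of the holes, and let $\ell$ be the total length of the holes; note that $\ell-7h\le\sigma(G)$. Let $s\ge1$ be the number of faces of $Z$ that are not holes, and let $\gamma=\rho(Z)-\rho(G)$. By tameness and (\ref{four}), $G-V(Z)$ has no short cycle. So either $G=Z$, or Corollary~\ref{rooted} applies. In both cases $G$ has at most $s+\lambda\gamma$ faces that are not holes.

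As $Z$ has at most $h$ components, Euler's formula gives $n(Z)\le e(Z)+1-s$, and so $\rho(Z)\le2\ell+5-5s$. It also gives $\rho(G)=10+\sum_f(|f|-5)$, where the sum is over all faces of $G$. Therefore
\begin{align*}
w(G)&\le\rho(Z)-\gamma-10-(\ell-5h)+q+\alpha(s+\lambda\gamma)\\
&\le\ell+5h-5+q-\tfrac{19}{4}s-\tfrac34\gamma.
\end{align*}
If $\gamma\ge3$ or $s\ge2$, this is at most $\ell+5h-12+q\le\sigma(G)+20(h-1)$, a contradiction.

Hence $G=Z$, and only one face $f$ is not a hole. If $h\ge2$, then $w(G)\le\ell\le\sigma(G)+7h\le\sigma(G)+\theta(h)$. If $h=1$, then $G$ has two faces and is not a cycle, so it has a bridge and $|f|\le\ell-2$. Thus $w(G)\le\sigma(G)$. Both conclusions contradict the choice of $G$.
\end{proof}

\section{Short cycles around a quadrangulated cylinder}\label{sec-cyl}

Given disjoint vertex sets $P$ and $P'$ in a plane graph, a \emph{ring} is a cycle that avoids both sets and separates one from the other.

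\begin{lemma}\label{cylinder}
Let $G$ be a connected plane graph in which every triangle bounds a face. Let $P$ and $P'$ be vertex sets inducing connected subgraphs at distance at least seven. Suppose that each face of length other than four has all its vertices in $P$ or all in $P'$. Then $G-P-P'$ has a connected subgraph $F$ such that the graph $G'$, obtained by contracting $F$ and merging parallel edges, satisfies the following:
\begin{itemize}
\item $G'$ has the same triangles as $G$, and has a ring of length four or five;
\item for each coloring of $G'$, some coloring of $G$ agrees with it on $P\cup P'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A$ and $A'$ be the sets of vertices within distance two of $P$ and of $P'$. No face of $G$ meets both sets. So they lie in different faces of $G-A-A'$, and this graph contains a ring. Let $K=v_1v_2\ldots v_k$ be a shortest such ring. It is an induced cycle, and $k\ge4$.

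For $1\le j\le(k-4)/2$, let $F_j$ be formed by all edges incident with $v_2,v_4,\ldots,v_{2j}$, and let $F_0$ be the vertex $v_1$. Each $F_j$ is connected and bipartite. Let $G_j$ be the plane multigraph obtained by contracting $F_j$ to a vertex and deleting the edges of $F_j$. In $G_j$ we count loops and pairs of parallel edges as cycles.

An odd cycle of $G$ avoiding $P\cup P'$ has an odd face on each side, so it is a ring. The same holds in $G_j$, since a cycle of $G_j$ becomes a cycle of $G$ after inserting a path of even length in $F_j$.

In $G_j$, the cycle $K$ becomes a ring of length $k-2j$. So there is a least $j$ such that $G_j$ has a ring of length at most five. We claim that $G_j$ has no ring of length at most three. For $j=0$ this holds because all triangles lie in $P\cup P'$. For $j\ge1$, a ring of $G_j$ gives a ring of $G_{j-1}$ that is longer by at most two, the extra edges being incident with $v_{2j}$. The claim then follows from the choice of $j$.

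A loop or a new triangle of $G_j$ would contain the contracted vertex. It would thus avoid $P\cup P'$ and be a ring, so there is none. Take $F=F_j$. Given a coloring of $G'$, give the color of the contracted vertex to all neighbors of $v_2,\ldots,v_{2j}$, and give another color to $v_2,\ldots,v_{2j}$ themselves.
\end{proof}

\section{$3$-coloring with distant triangles}\label{sec-main}

Theorem~\ref{havel} is the case of the next statement in which $C$ is null.

\begin{theorem}
There is a constant $d$ with the following property. Let $G$ be a plane graph whose triangles are pairwise at distance at least $d$. Let $C$ be the null graph, a facial $4$-cycle, or a facial $5$-cycle disjoint from all triangles. Then every coloring $\psi$ of $C$ extends to $G$.
\end{theorem}
\begin{proof}
Let $\eta=8+300/\alpha$, let $m>18\eta$ be a multiple of six, and let $d=2m+1$. Take a counterexample $G$ with $n(G)+e(G)$ minimum. It is connected, and by Lemma~\ref{aksionov} it has $t\ge2$ triangles.

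Every short cycle $Q$ bounds a face. Indeed, $Q$ has no chord, so otherwise both sides of $Q$ would contain vertices. By minimality we could color the side containing $C$, and then extend the coloring of $Q$ to the other side. (If $Q$ is a triangle, we color the other side and permute its colors.)

Let $S$ be the set of vertices that lie on $C$ or on a face of length other than four.
\claim{few}{We have $|S|\le\eta t$.}
\begin{subproof}
Make each triangular face a hole on which all colorings are admissible. If $C$ is not null, make its face a hole on which exactly the permutations of $\psi$ are admissible. Then $G$ is tame, it is critical by minimality, and $\sigma(G)=0$. Theorem~\ref{faces} gives $w(G)\le60t$. As $k\le5w(k)/\alpha$ for $k\ge5$, we obtain $|S|\le3t+5+300t/\alpha\le\eta t$.
\end{subproof}

This is our only use of Sections~\ref{sec-dens} and~\ref{sec-faces}. With a different $\eta$, (\ref{few}) also follows from~\cite{IV}, in the form stated in~\cite[Theorem~2.2]{V}.

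For a triangle $T$, let $B_r(T)$ be the set of vertices within distance $r$ of $T$. An \emph{$r$-lake} of $T$ is the vertex set of a component of $G-B_r(T)$ that meets $S$. Let $a_T(r)$ be the number of $r$-lakes of $T$ plus $|S\cap B_r(T)|$.

\claim{grow}{If $0\le r\le m-6$, then $a_T(r+6)>a_T(r)$.}
\begin{subproof}
Every $r$-lake contains an $(r+6)$-lake or a vertex of $S\cap B_{r+6}(T)$, so $a_T(r+6)\ge a_T(r)$. Suppose that equality holds, and let $\Omega$ be an $r$-lake containing a triangle other than $T$. Then $\Omega$ contains exactly one $(r+6)$-lake $P'$, and $\Omega\setminus P'$ avoids $S$.

The sets $P=V(G)\setminus\Omega$ and $P'$ induce connected subgraphs at distance at least seven, and $S\subseteq P\cup P'$. So Lemma~\ref{cylinder} gives a subgraph $F$ and a graph $G'$ with a ring $Q$ of length four or five. Let $G_1$ and $G_2$ be the parts of $G'$ in the two closed sides of $Q$, with $C\subseteq G_1$. Both are smaller than $G$, and $Q$ is disjoint from all triangles.

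We check that two triangles on the same side of $Q$ are still at distance at least $d$. It suffices to show that their distances from $F$ in $G$ add up to at least $d$. A path from $F$ to a triangle other than $T$ meets $B_{r+6}(T)$, so it has length at least $d-m>d/2$. This settles the case that neither triangle is $T$. If one of them is $T$, then the other lies in $P$, and every path from it to $F$ meets $B_r(T)$. So the two distances are at least $r$ and $d-r$.

By minimality, $\psi$ extends to $G_1$, and the resulting coloring of $Q$ extends to $G_2$. Lemma~\ref{cylinder} turns this coloring of $G'$ into a coloring of $G$ extending $\psi$, a contradiction.
\end{subproof}

Hence $a_T(m)\ge m/6$ for every triangle $T$. The balls $B_m(T)$ are pairwise disjoint. Contract each of them to a vertex, and take a minimal tree in the resulting graph that contains the image $S'$ of $S$. The vertex obtained from $B_m(T)$ belongs to $S'$, and its degree in the tree is at least the number of $m$-lakes of $T$. All leaves of the tree are in $S'$, so the degrees of the vertices of $S'$ add up to at most $2|S'|$. By (\ref{few}),
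$$\frac{tm}{6}\le\sum_Ta_T(m)\le2|S|+|S|\le3\eta t,$$
contrary to $m>18\eta$.
\end{proof}

\end{document}
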